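# Which weights admit the parabolic Krylov–Safonov Harnack inequality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\omega(x)a_{ij}(x,t)D_{ij}u=f$, where $(a_{ij})$ is measurable and uniformly elliptic and $\omega$ may vanish or blow up. Cho, Fang and Phan proved a Harnack inequality for $\omega\in A_{1+1/n}$ with small weighted mean oscillation. We remove the smallness assumption and determine exactly which weights are admissible. The scale-invariant Harnack inequality with an $L^q$ right-hand side holds for some $q<\infty$, stably under mollification, if and only if $1/\omega\in A_\infty$ and an elliptic exit-time bound holds. Within $A_\infty$, the same bound characterizes the homogeneous inequality. In dimension one the homogeneous inequality is equivalent to doubling. We also identify the sharp Muckenhoupt class and the sharp range of power weights.

## 1. Introduction

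Fix $n\ge1$ and $0<\lambda\le\Lambda$. Let $\mathcal A$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\lambda,\Lambda]$. We consider
$$\mathcal Lu=u_t-\omega(x)\,a(x,t):D^2u,\qquad a(x,t)\in\mathcal A\ \text{ measurable}.$$
Throughout, $m=1/\omega$ is locally integrable on $\mathbb R^n$ and positive a.e. We write $f_E$ or $(f)_E$ for the Lebesgue average over $E$, and $m(E)=\int_E m$. For a ball $B$ of radius $r$, $sB$ is the concentric ball of radius $sr$, and
$$T(B)=r^2m_B .$$

### Previous results

For $\omega\equiv1$ the Harnack inequality is due to Krylov and Safonov [KS]. Cho, Fang and Phan [CFP, Theorem 2.3] proved that nonnegative classical solutions of $\mathcal Lu=0$ in $2B\times(0,4\tau)$ satisfy
$$\sup_{B\times(\tau,2\tau)}u\le N\inf_{B\times(3\tau,4\tau)}u, \tag{1.1}$$
with $\tau=r^2(\omega^{-n})_{2B}^{1/n}$. They assume that $\omega\in A_{1+1/n}$ and that the weighted mean oscillation of $\omega$ is sufficiently small. For $\omega=|x|^\beta$ this covers small $|\beta|$. They leave open whether smallness can be removed [CFP, Remark 2.4(iii)].

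To my knowledge this is the best previous result for this class of equations. The later $W^{2,\varepsilon}$ estimates of Fang and Phan [FP] also assume smallness.

When $a$ is constant the equation is symmetric and other methods apply. In symmetric settings the links between Harnack inequalities, doubling and exit times are well known [SC, GrT]. See also [Hu] for the linearized Monge–Ampère equation. These results do not cover general measurable $a(x,t)$.

### New results

We use two conditions. The first is $m\in A_\infty$, in the following form: for some $A,\kappa\ge1$,
$$m(E)\ge A^{-1}\big(|E|/|B|\big)^{\kappa}m(B)\quad\text{for all balls $B$ and measurable }E\subset B. \tag{A}$$
For smooth $a:\mathbb R^n\to\mathcal A$, let $G_{a,B}$ be the Dirichlet Green function of $-a:D^2$ in $B$. The second condition is
$$\int_BG_{a,B}(x,y)\,m(y)\,dy\le K\,T(B)\quad\text{for all such $a$, all balls $B$ and all }x\in B. \tag{K}$$
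The left side is the mean exit time of the diffusion generated by $\omega\,a:D^2$. For $n=1$, (K) always holds because $G_{a,B}\le r/\lambda$.

**Theorem 1.** *Assume (A) and (K). There is $q\in[n+1,\infty)$, depending only on $n,\lambda,\Lambda,A,\kappa,K$, and for each $\theta\in(0,1)$ there are $C,\varepsilon>0$, depending also on $\theta$, such that the following holds.*

*Let $B$ be a ball of radius $r$. Let $0=s_0<s_1<s_2<s_3<s_4\le T(B)/\theta$, with $s_i-s_{i-1}\ge\theta T(B)$ for $i=1,2,3$. Put*
$$\Omega=B\times(0,s_4),\quad U^-=(1-\theta)B\times(s_1,s_2),\quad U^+=(1-\theta)B\times(s_3,s_4).$$
*For $f\ge0$ put*
$$\mathcal N(f)=\min\Big\{T(B)\,(f^q)_\Omega^{1/q},\ \Big(r^n\int_\Omega f^{n+1}m^n\Big)^{1/(n+1)}\Big\}.$$
*Let $0\le u\in W^{2,1}_{n+1,\rm loc}(\Omega)$.*

*(i) If $\mathcal Lu\ge-f$ a.e., then $(u^\varepsilon)_{U^-}^{1/\varepsilon}\le C\big(\inf_{U^+}u+\mathcal N(f)\big)$.*

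*(ii) If $|\mathcal Lu|\le f$ a.e., then $\sup_{U^-}u\le C\big(\inf_{U^+}u+\mathcal N(f)\big)$.*

A converse needs some care, because a rough weight may allow very few regular solutions. For example, if $\omega$ is continuous and $\omega(x_0)=0$, then every classical solution has $u_t(x_0,\cdot)=0$. We therefore ask for estimates that are uniform over the standard mollifications $m^\delta$ of $m$. Let $\mathcal L^\delta$ be the operator with $\omega=1/m^\delta$.

We say that $m$ has property **(H$_q$)** if there is $N$ such that, for every $\delta>0$ and every ball $B$, there is *some* $\tau>0$ with
$$\sup_{B\times(\tau,2\tau)}u\le N\Big(\inf_{B\times(3\tau,4\tau)}u+\tau\,\big(|\mathcal L^\delta u|^q\big)^{1/q}_{2B\times(0,4\tau)}\Big)$$
for all smooth $a(x,t)\in\mathcal A$ and all smooth $u\ge0$ on $\overline{2B}\times[0,4\tau]$. Property **(H)** is the same statement restricted to solutions of $\mathcal L^\delta u=0$. No formula for $\tau$ is prescribed.

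**Theorem 2.**

*(a) (H$_q$) holds for some $q<\infty$ if and only if (A) and (K) hold.*

*(b) (H) implies that $m$ is doubling, that (K) holds, and that $\tau$ is comparable to $r^2(m^\delta)_B$. In particular, for $m\in A_\infty$, (H) is equivalent to (K).*

*(c) For $n=1$, (H) holds if and only if $m$ is doubling.*

Write $m\in RH_p$ if $(m^p)_B^{1/p}\le Cm_B$ for all balls. For $n\ge2$, let $p_*$ be the infimum of those $p>1$ for which
$$\sup_{a,x}\|G_{a,B_1}(x,\cdot)\|_{L^{p/(p-1)}(B_1)}<\infty .$$
This is the critical exponent in the elliptic Aleksandrov–Bakelman–Pucci (ABP) estimate. Fabes and Stroock [FS] proved $p_*<n$. Its value is the subject of [AIM, CTW] and is not needed here.

**Corollary 3.**

*(a) Inequality (1.1), with $\tau=r^2(\omega^{-n})_{2B}^{1/n}$, holds for every $\omega\in A_{1+1/n}$, with $N=N(n,\lambda,\Lambda,[\omega]_{A_{1+1/n}})$. No oscillation condition is needed.*

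*(b) Let $x'=(x_1,\dots,x_l)$ with $1\le l\le n$, and let $\omega=|x'|^\beta$ with $\beta<l$, so that $m\in L^1_{\rm loc}$. Then (K), equivalently (H), holds if and only if*
$$\beta<\beta_l:=\min\{2,\ 1+(l-1)\lambda/\Lambda\}.$$

*(c) Let $n\ge2$ and $p>1$. If $p\ge p_*$, then (A) and (K) hold for every $m\in RH_p$, and in particular whenever $\omega\in A_{1+1/p}$. If $p<p_*$, then (H) fails for some $\omega\in A_{1+1/p}$. Moreover $p_*\to n$ as $\Lambda/\lambda\to\infty$. Thus $A_{1+1/n}$ is the largest Muckenhoupt class that works for all ellipticity constants.*

**Corollary 4.** *Assume (A) and (K), and let $Z_\rho=B_\rho(x)\times(t-T(B_\rho(x)),t)$. There are $C,c,\alpha_0>0$, depending only on $n,\lambda,\Lambda,A,\kappa,K$, such that every solution $u\in W^{2,1}_{n+1,\rm loc}(Z_r)$ of $\mathcal Lu=0$ satisfies*
$$\operatorname{osc}_{Z_\rho}u\le C(\rho/r)^{\alpha_0}\operatorname{osc}_{Z_r}u\qquad(\rho\le cr).$$
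*Bounded solutions in $\mathbb R^n\times(-\infty,0)$ are constant.*

One question is left open: for $n\ge2$, we do not decide which doubling weights outside $A_\infty$ have the homogeneous property (H).

**Method.** In [CFP] the weight is frozen at its average, and smallness absorbs the error. We instead build the weight into two elliptic barriers, $w$ and $z$. The function $t+w(x)$ is an exact subsolution. The function $z$ fails to be a subsolution only where $m$ is comparable to its average. An averaging argument over chains of small balls replaces the slanted cylinders of [CFP].

## 2. Preliminaries

Let $\mathcal M^-(X)=\min_{a\in\mathcal A}a:X$ and $\mathcal M^+(X)=\max_{a\in\mathcal A}a:X$. Besides the classical theory of linear equations with smooth coefficients, we use the following results. Here $B$ has radius $r$ and $C=C(n,\lambda,\Lambda)$.

**(F1)** *Elliptic ABP* [GT, Theorem 9.1]. If $v\in W^{2,n}(B)$, $\mathcal M^+(D^2v)\ge-f$, and $v\le0$ on $\partial B$, then $\sup v\le Cr\|f\|_{L^n(B)}$. In particular $\int G_{a,B}(x,y)|f(y)|\,dy\le Cr\|f\|_{L^n(B)}$.

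**(F2)** *Parabolic ABP of Krylov and Tso* [Ts], [Li, Theorem 7.1]. Let $m$ and $1/m$ be bounded on $B$. If $v\in W^{2,1}_{n+1}(B\times I)$, $\mathcal Lv\le f$ with $f\ge0$, and $v\le0$ on the parabolic boundary, then
$$\sup v\le C\Big(r^n\int_{\{v>0\}}f^{n+1}m^n\Big)^{1/(n+1)}.$$

**(F3)** [Wi]. For bounded $f$, the problem $\mathcal M^-(D^2w)=f$ in $B$, $w=0$ on $\partial B$, has a solution in $W^{2,n+1}(B)$.

**(F4)** *Weights* [Gr, Chapter 7], [Ge]. Condition (A) describes the class $A_\infty=\bigcup_pA_p=\bigcup_{p>1}RH_p$. If $m\in RH_p$ with $p>1$, then $m\in RH_s$ for some $s>p$. If $0\ne f\in L^1$ and $0<s<1$, then $(Mf)^s\in A_1$, where $M$ is the maximal operator (Coifman–Rochberg).

**Normalization.** The substitution $x=x_B+r\tilde x$, $t=T(B)\tilde t$, $\tilde m=m/m_B$ preserves the form of the equation and all hypotheses. To *normalize* a ball means to arrange $B=B_1$ and $m_B=T(B)=1$ in this way.

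Condition (A) implies doubling. Applied to a sublevel set, it also gives
$$|B\cap\{m<\eta m_B\}|\le(A\eta)^{1/\kappa}|B|. \tag{2.1}$$

If $f\ge0$ in (F3), then
$$0\le-w\le\sup_{a,x}\int_BG_{a,B}(x,y)f(y)\,dy. \tag{2.2}$$
Indeed, $w\le0$ by (F1). Write $\mathcal M^-(D^2w)=a(x):D^2w$ with $a$ measurable, and let $a_j$ be mollifications of $a$. Then $a_j:D^2w\to f$ in $L^n(B)$, and $-w(x)=\int G_{a_j,B}(x,\cdot)\,a_j:D^2w$. Now (F1) gives (2.2).

**Lemma 5.** *Let $m$ be doubling and satisfy (K). There are $\alpha,d,c,C>0$ such that, if $B$ has radius $r$, $y\in B$ and $\rho\le r$, then $B'=B_\rho(y)$ satisfies*
$$T(B')\le C(\rho/r)^\alpha T(B),\qquad m(B')T(B')\ge c(\rho/r)^d\,m(B)T(B).$$

*Proof.* The second inequality follows from doubling. For the first, the Green function of $-\lambda\Delta$ in $B_s(y)$ with pole $y$ is $c\int_{|x-y|}^s\sigma^{1-n}d\sigma$. By Fubini's theorem,
$$\int G_{\lambda I,B_s(y)}(y,x)\,m(x)\,dx=c'\Psi(s),\qquad \Psi(s)=\int_0^sT(B_\sigma(y))\frac{d\sigma}\sigma. \tag{2.3}$$
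So (K) gives $\Psi(s)\le CT(B_s(y))=Cs\Psi'(s)$. Hence $s^{-\alpha}\Psi(s)$ is nondecreasing for $\alpha=1/C$. Doubling gives $\Psi(s)\ge cT(B_s(y))$ and $T(B_r(y))\le CT(B)$, and the first inequality follows. ∎

## 3. Barriers and propagation of positivity

In Sections 3 and 4, $m$ is smooth and positive. We assume **either** (A) and (K), **or** that $n=1$ and $m$ is doubling. Constants depend only on $n,\lambda,\Lambda$, the constants in these hypotheses, and $\theta$ where it appears. They do not depend on the smoothness of $m$ or on pointwise bounds for it.

A *supersolution* is a function $u\in W^{2,1}_{n+1,\rm loc}$ with $\mathcal Lu\ge0$ a.e. Such functions are continuous. We put $d\mu=m(x)\,dx\,dt$.

**Lemma 6.** *Let $m_{B_1}=1$. There are $w,z\in W^{2,n+1}(B_1)$ vanishing on $\partial B_1$, a set $F\subset B_{1/10}$, and a function $g$ such that*
$$\mathcal M^-(D^2w)=m,\qquad -K\le w\le0,$$
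$$\mathcal M^-(D^2z)=-g,\qquad 0\le z\le1,\qquad z\ge c_0>0\ \text{ on }B_{1/2},$$
$$0\le g\le Cm\mathbf 1_F,\qquad g^{n+1}\le Cm^2 .$$
*Under (A) one can take $F=B_{1/10}\cap\{\eta\le m\le1/\eta\}$ for a constant $\eta\in(0,1)$.*

*Proof.* The function $w$ is given by (F3), (2.2) and (K).

Assume (A). Let $z_0=e^{-b|x|^2}-e^{-b}$ with $b=50n\Lambda/\lambda$. Then
$$\mathcal M^-(D^2z_0)\ge e^{-b|x|^2}(4b^2\lambda|x|^2-2bn\Lambda)\ge-2bn\Lambda\,\mathbf 1_{B_{1/10}}.$$
Take $F$ as stated and $g=2bn\Lambda\mathbf 1_F$. Let $z$ solve $\mathcal M^-(D^2z)=-g$ with zero boundary values. By (F1), $0\le z\le C$. Also
$$\mathcal M^+(D^2(z_0-z))\ge\mathcal M^-(D^2z_0)-\mathcal M^-(D^2z)\ge-2bn\Lambda\,\mathbf 1_{B_{1/10}\setminus F}.$$
By (2.1) and Chebyshev's inequality, $|B_{1/10}\setminus F|\le((A\eta)^{1/\kappa}+\eta)|B_1|$. For a small fixed $\eta$, (F1) therefore gives $z\ge\frac12\inf_{B_{1/2}}z_0$ on $B_{1/2}$. The bounds on $g$ hold because $m\ge\eta$ on $F$.

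If $n=1$ and $m$ is doubling, take $F=B_{1/10}$ and $g=m\mathbf 1_F$, and solve $\Lambda z''=-g$ with $z(\pm1)=0$. Since $c\le\int g\le2$, the explicit Green function gives $0\le z\le C$, and $z\ge c$ on $B_{1/2}$.

In both cases, divide $z$ and $g$ by a constant to get $z\le1$. ∎

**Lemma 7.** *There are $H\ge1$, $\delta_0>0$ and $c_1\in(0,1)$ with the following properties. Let $u\ge0$ be a supersolution near $\overline B\times[t_0,t_1]$.*

*(i) If $u(\cdot,t_0)\ge1$ on $B$, then $u(\cdot,t_1)\ge c_0e^{-C(t_1-t_0)/T(B)}$ on $\frac12B$.*

*(ii) If $t_1-t_0=HT(B)$ and*
$$\mu\big(\{u<1\}\cap(\tfrac1{10}B\times(t_0,t_1))\big)\le\delta_0\,m(B)T(B),$$
*then $u(\cdot,t_1)\ge c_0/2$ on $\frac12B$.*

*(iii) Suppose $t_1-t_0=HT(5B)$ and $u\ge0$ is a supersolution near $\overline{5B}\times[t_0,t_1]$. If $u(\cdot,t_0)\ge1$ on $B$, then $u(\cdot,t_1)\ge c_1$ on $2B$.*

*Proof.* Normalize $B$.

(i) Lemma 6 gives $g\le Cmz$. So $\psi=e^{-C(t-t_0)}z$ satisfies $\mathcal L\psi\le0$. Also $\psi\le u$ on the parabolic boundary. By (F2), $\psi\le u$.

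(ii) Let $H=\max\{1,4K/c_0\}$ and
$$\psi(x,t)=z(x)+\frac{w(x)+t-t_1}{H}.$$
Then $\psi\le1$ everywhere, $\psi\le0$ on the parabolic boundary, and $\psi(\cdot,t_1)\ge3c_0/4$ on $B_{1/2}$. Moreover,
$$m\,\mathcal L\psi=-a:D^2z+\frac{m-a:D^2w}{H}\le g .$$
Since $\{\psi>u\}\subset\{u<1\}$ and $g^{n+1}/m\le Cm\mathbf 1_{B_{1/10}}$, (F2) gives
$$\psi-u\le C\Big(\int_{\{u<1\}}\frac{g^{n+1}}m\Big)^{1/(n+1)}\le C\delta_0^{1/(n+1)}.$$
Choose $\delta_0$ so that the right side is at most $c_0/4$.

(iii) By (i) and doubling, $u\ge c$ on $\frac12B\times[t_0,t_1]$. Apply (ii) to $u/c$ in $5B$. ∎

The next lemma shows that positivity can cross a ball in any prescribed fraction of its natural time.

**Lemma 8.** *There is $\gamma>0$, and for each $\theta\in(0,1)$ there is $c>0$, with the following property. Let $B$ have radius $r$, and let $u\ge0$ be a supersolution near $B\times[t_0,t_1]$, where $\theta T(B)\le t_1-t_0\le T(B)/\theta$. If $x,y\in(1-\theta)B$ and $u(\cdot,t_0)\ge1$ on $B_\rho(x)\subset B$, then*
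$$u(y,t_1)\ge c(\rho/r)^\gamma .$$

*Proof.* Normalize $B$. Let $s<\theta/20$ be a power of $2$, to be fixed, and put $\sigma=s^{n+1}$. After decreasing $\rho$ by a factor of at most $2/s$, we may assume that $\rho\le s$ and that $\rho$ is a power of $2$. All balls used below have closure in $B_1$.

*Step 1.* Apply Lemma 7(iii) successively to $B_\rho(x),B_{2\rho}(x),\dots,B_{s/2}(x)$. This gives $u\ge\rho^\gamma$ on $B_s(x)$, with $\gamma=\log_2(1/c_1)$. By Lemma 5, the elapsed time is at most $Cs^\alpha$.

*Step 2.* Let $J=2/\sigma$. For $e\in B_{s/2}$ put $x_j=x+e+\frac jJ(y-x)$, $0\le j\le J$. Fubini's theorem gives
$$\int_{B_{s/2}}T(B_{5\sigma}(x_j))\,de\le25\sigma^2m(B_1).$$
Hence we can choose $e$ so that
$$\sum_{j<J}T(B_{5\sigma}(x_j))\le CJ\sigma^2s^{-n}\le Cs.$$
We have $B_\sigma(x_0)\subset B_s(x)$ and $B_\sigma(x_{j+1})\subset B_{2\sigma}(x_j)$. So $J$ applications of Lemma 7(iii) give $u\ge c_1^J\rho^\gamma$ on $B_\sigma(y+e)$, after a further time of at most $Cs$.

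*Step 3.* Double the radius repeatedly, as in Step 1. After a further time of at most $Cs^\alpha$, we get $u\ge c(s)\rho^\gamma$ on $B_{2s}(y+e)\supset B_s(y)$.

Fix $s$ so that the total time $C(s^\alpha+s)$ is less than $\theta$. Finally, apply Lemma 7(i) in $B_s(y)$ up to time $t_1$. This loses only a constant factor, because $T(B_s(y))\ge c(s)$ and $t_1-t_0\le1/\theta$. ∎

## 4. The homogeneous estimates

We use the stacked covering argument of Krylov and Safonov (see [KS, IS]), on a dyadic grid adapted to $m$. The passage to the full Harnack inequality follows [CC, Chapter 4].

**Proposition 9.** *In the geometry of Theorem 1, let $u\ge0$ be a supersolution in $\Omega$ with $\inf_{U^+}u<1$. Then, for some $\varepsilon>0$,*
$$\mu(U^-\cap\{u>L\})\le CL^{-\varepsilon}\mu(\Omega)\qquad(L>0). \tag{4.1}$$
*If also $\mathcal Lu=0$, then $\sup_{U^-}u\le C$.*

*Proof.* Normalize $B$ and put $V=B_{1-\theta/2}\times(s_1-\theta/2,s_2+\theta/2)$.

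*Step 1: boxes.* For a half-open dyadic cube $Q$, let $\ell(Q)$ be its side length and $B_Q$ its inscribed ball. Let $h(Q)$ be the least power of $2$ that is at least $T(B_{Q'})$ for every dyadic $Q'\subset Q$. Then $h$ is monotone under inclusion. By Lemma 5, $h(Q)$ is comparable to $T(B_Q)$.

A *box* is a set $P=Q\times(t_P-h(Q),t_P]$ with $t_P\in h(Q)\mathbb Z$. The boxes of each generation partition $\mathbb R^{n+1}$ and refine the previous generation. Their diameters tend to zero locally uniformly.

By Lemma 5 there is a constant $b\in(0,1)$ with $HT(bB_Q)\le h(Q)$ for all $Q$. By doubling, $\mu(P)\le Cm(bB_Q)T(bB_Q)$. So Lemma 7(ii) yields $\delta_1\in(0,1)$ such that, for $\overline P\subset\Omega$,
$$\mu(P\cap\{u\le L\})<\delta_1\mu(P)\quad\Longrightarrow\quad u(\cdot,t_P)\ge c_0L/2\ \text{ on }\tfrac b2B_Q. \tag{4.2}$$
Fix $N_0>1$ so that $\vartheta:=(1-\delta_1)\frac{N_0+1}{N_0-1}<1$.

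Cover $U^-$ by a bounded number of boxes $P_0$ of one generation, each meeting $U^-$. By Lemma 5 we can choose this generation, depending on $\theta$, so that every box $Q\times(t-h,t]\subset P_0$ satisfies
$$\overline{2\sqrt n\,B_Q}\times[t-h,t+N_0h]\subset V.$$

*Step 2: decay of level sets.* Fix such a $P_0$. Put $E_j=P_0\cap\{u>M^j\}$, with $M$ large. For a given $j\ge0$, call a box $P\subset P_0$ *dense* if $\mu(P\setminus E_{j+1})<\delta_1\mu(P)$.

Let $P$ be dense, with base $Q$. Use (4.2), and then Lemma 8 to reach a point of $U^+$ where $u<1$. This gives
$$cM^{j+1}\ell(Q)^\gamma\le1. \tag{4.3}$$
In particular $P_0$ is not dense if $M$ is large.

Since $u$ is continuous, the maximal dense boxes cover $E_{j+1}$. Let $\widehat P_i=Q_i\times(t_i-h_i,t_i]$ be the maximal boxes among their parents. These are disjoint, are not dense, and cover $E_{j+1}$. Hence
$$\mu(E_{j+1})\le(1-\delta_1)\,\mu\Big(\bigcup_i\widehat P_i\Big). \tag{4.4}$$

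Let $R_i=Q_i\times(t_i+h_i,t_i+N_0h_i)$. Apply (4.2) to a dense child of $\widehat P_i$, and then Lemma 8 in the ball $2\sqrt nB_{Q_i}$. For $M$ large this gives $u\ge cM^{j+1}>M^j$ on $R_i$.

Thus $R_i\cap P_0\subset E_j$. The rest of $R_i$ lies above the top of $P_0$, within time $N_0h_i$ of it. By (4.3) and Lemma 5, $h_i\le CM^{-j\alpha/\gamma}$. Therefore
$$\mu\Big(\bigcup_iR_i\Big)\le\mu(E_j)+CM^{-j\alpha/\gamma}. \tag{4.5}$$

Fix $x$, and let $(t,t+S)$ be a component of the time section of $\bigcup R_i$ at $x$. If it contains $(t_i+h_i,t_i+N_0h_i)$, then $h_i\le S/(N_0-1)$. So $(t_i-h_i,t_i]\subset\big(t-\frac{2S}{N_0-1},\,t+S\big)$. Summing over components and integrating against $m(x)\,dx$ gives
$$\mu\Big(\bigcup_i\widehat P_i\Big)\le\frac{N_0+1}{N_0-1}\,\mu\Big(\bigcup_iR_i\Big).$$
Together with (4.4) and (4.5), this yields
$$\mu(E_{j+1})\le\vartheta\mu(E_j)+CM^{-j\alpha/\gamma}.$$
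So $\mu(E_j)$ decays geometrically, which proves (4.1).

*Step 3: solutions.* Apply (4.1) with $\theta/2$ in place of $\theta$ to get $\mu(V\cap\{u>L\})\le CL^{-\varepsilon}$.

Suppose $u(x,t)=L>0$. Put $\rho=C_*L^{-\varepsilon/d}$ and
$$Z=\overline{B_\rho(x)}\times[t-HT(B_\rho(x)),t],$$
and assume $Z\subset V$. By Lemma 5, for a suitable constant $C_*$,
$$\mu(Z\cap\{u>L/2\})\le\delta_0\,m(B_\rho(x))\,T(B_\rho(x)).$$
We claim that $\max_Zu\ge(1+c_0/8)L$. Otherwise $v=\frac2L\big((1+c_0/8)L-u\big)$ is a positive solution near $Z$, and $\{v<1\}\subset\{u>L/2\}$. Lemma 7(ii) then gives $v(x,t)\ge c_0/2$, whereas $v(x,t)=c_0/4$.

Now start at a point $X_0\in U^-$ and iterate the claim. We obtain points $X_j$ with $u(X_j)\ge(1+c_0/8)^ju(X_0)$. The $j$-th step moves by at most $\rho_j=C_*u(X_j)^{-\varepsilon/d}$ in space and $C\rho_j^\alpha$ in time.

If $u(X_0)$ exceeds a sufficiently large constant, these displacements sum to less than $\theta/4$. The iteration then continues forever in a compact subset of $V$, contradicting the continuity of $u$. ∎

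## 5. A maximum principle with right-hand side in $L^q$

In this section $m$ is smooth and positive, satisfies (A) and (K), and has $m_{B_1}=1$. We first show that (K) improves itself, by an argument in the spirit of Gehring's lemma.

**Lemma 10.** *There is $\sigma>0$ such that, for all smooth $a(x)\in\mathcal A$, all $x\in B_1$ and all $k\ge1$,*
$$\int_{B_1\cap\{m>k\}}G_{a,B_1}(x,y)\,m(y)\,dy\le Ck^{-\sigma}.$$

*Proof.* Let $d\nu=G_{a,B_3}(x,y)m(y)\,dy$, so that $\nu(B_3)\le C$. We claim that every ball $B\subset B_3$ satisfies
$$\nu(\tfrac12B)\le C\nu(F_B),\qquad F_B=\tfrac1{10}B\cap\{\eta m_B\le m\le m_B/\eta\}. \tag{5.1}$$

Let $w,z$ be the barriers of Lemma 6, rescaled to $B$, and put $v=w+(K+2)z/c_0$. Then $v=0$ on $\partial B$, $v\ge2$ on $\frac12B$, and
$$T(B)\,a:D^2v\ge m-Cm\mathbf 1_{F_B}.$$
Choose a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. The function $\phi=T(B)\Phi(v)\ge0$ has compact support in $B$, and
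$$a:D^2\phi\ge m\mathbf 1_{\frac12B}-Cm\mathbf 1_{F_B}.$$
Extend $\phi$ by zero. Since $\int G_{a,B_3}(x,\cdot)\,a:D^2\phi=-\phi(x)\le0$, (5.1) follows.

Let $k$ be large, $R\le2$, and $y\in B_R$ with $m(y)>k$. The average $m_{B_\rho(y)}$ tends to $m(y)$ as $\rho\to0$, and is at most $C\rho^{-n}$ for $\rho\le1$. So there is a ball centered at $y$, of radius at most $C_1k^{-1/n}\le1$, on which $m$ has average exactly $k$.

By Vitali's lemma, we can select such balls $B^i$ so that the $\frac1{10}B^i$ are disjoint and the $\frac12B^i$ cover $B_R\cap\{m>k\}$. With $b=2/\eta$, (5.1) gives
$$\nu(B_R\cap\{m>k\})\le C\,\nu\big(B_{R+C_1k^{-1/n}}\cap\{k/b<m\le bk\}\big). \tag{5.2}$$

Put $k_j=b^{2j}k_0$, $r_0=2$ and $r_{j+1}=r_j-C_1k_j^{-1/n}$. Take $k_0$ so large that all $r_j\ge1$. Let $\nu_j=\nu(B_{r_j}\cap\{m>k_j\})$. Applying (5.2) with $k=bk_j$ and $R=r_{j+1}$ gives
$$\nu_{j+1}\le C\,\nu(B_{r_j}\cap\{k_j<m\le k_{j+1}\})\le C(\nu_j-\nu_{j+1}).$$
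Thus $\nu_{j+1}\le\frac C{C+1}\nu_j$. Since $G_{a,B_1}\le G_{a,B_3}$, the lemma follows. ∎

Now let $a(x,t)$ be smooth and $\Omega=B_1\times(0,s_4)$. For $f\in L^{n+1}(\Omega)$, let $\mathcal Gf\in W^{2,1}_{n+1}(\Omega)$ solve $\mathcal Lv=f$ with zero data on the parabolic boundary. By (F2), $\mathcal G$ is a positive operator, bounded from $L^{n+1}$ to $L^\infty$.

**Lemma 11.** *There is $q\in[n+1,\infty)$, independent of $\theta$, such that $\|\mathcal Gf\|_\infty\le C\|f\|_{L^q(\Omega)}$.*

*Proof.* Comparison with $-w$ from Lemma 6 gives $\mathcal G1\le K$.

Let $w_k$ solve $\mathcal M^-(D^2w_k)=m\mathbf 1_{\{m>k\}}$ with zero boundary values. By (2.2) and Lemma 10, $0\le-w_k\le Ck^{-\sigma}$. For $E\subset\Omega$ we have $\mathcal L(\mathcal G\mathbf 1_E+w_k)\le\mathbf 1_{E\cap\{m\le k\}}$. So (F2) gives
$$\mathcal G\mathbf 1_E\le C(k^n|E|)^{1/(n+1)}+Ck^{-\sigma}.$$
For $0<|E|\le1$, take $k=|E|^{-1/(2n)}$. Then $\mathcal G\mathbf 1_E\le C|E|^{\sigma'}$, where $\sigma'=\min\{\frac1{2n+2},\frac\sigma{2n}\}$.

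Set $q=2/\sigma'$. If $\|f\|_q=1$, then $|\{|f|>2^j\}|\le2^{-jq}$. Therefore
$$|\mathcal Gf|\le K+C\sum_{j\ge0}2^{j+1}2^{-2j}\le C.\qquad∎$$

## 6. Proof of Theorem 1

As in [FP], we truncate the weight and then mollify it.

*Stability of the hypotheses.* Doubling, (A) and (K) are translation-invariant families of inequalities that are linear in $m$. Mollification therefore preserves each of them, with the same constants.

Let $m_k=\chi(m)$, where $\chi(s)=\min\{k,\max\{s,1/k\}\}$. Since $\chi(s)$ is nondecreasing and $\chi(s)/s$ is nonincreasing,
$$\min\{1,m/m_B\}\le m_k/\chi(m_B)\le1+m/m_B.$$
The upper bound gives
$$m_k(B)\le2\chi(m_B)|B|,\qquad\int G_{a,B}\,m_k\le(C+K)r^2\chi(m_B).$$
If $E\subset B$ and $|E|=s|B|$, the lower bound and (2.1) with $\eta=(s/2)^\kappa/A$ give
$$m_k(E)\ge A^{-1}(s/2)^{\kappa+1}\chi(m_B)|B|.$$
In particular $(m_k)_B\ge c\chi(m_B)$. So $m_k$ satisfies (A) and (K), with constants independent of $k$.

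*Approximation.* Normalize $B$ and assume $\mathcal N(f)<\infty$. By exhausting $\Omega$ with slightly smaller cylinders and halving $\theta$, we may assume $u\in W^{2,1}_{n+1}(\Omega)$.

Let $\mathcal L_k$ be the operator with $\omega=1/m_k$. On $\{m<1/k\}$ we have
$$\mathcal L_ku=\frac m{m_k}\mathcal Lu+\Big(1-\frac m{m_k}\Big)u_t .$$
On $\{m>k\}$ we have $|\mathcal L_ku-\mathcal Lu|\le Ck^{-1}|D^2u|$. Elsewhere the operators agree. So the hypothesis of (i) or (ii) holds for $\mathcal L_k$, with $f$ replaced by $f_k+e_k$, where
$$f_k=\min\{1,m/m_k\}f,\qquad e_k=|u_t|\mathbf 1_{\{m<1/k\}}+Ck^{-1}|D^2u|\mathbf 1_{\{m>k\}}.$$
These satisfy $f_k\le f$ and $f_k^{n+1}m_k^n\le f^{n+1}m^n$, and
$$\int_\Omega e_k^{n+1}m_k^n\le k^{-n}\|u_t\|_{n+1}^{n+1}+Ck^{-1}\|D^2u\|_{n+1}^{n+1}\longrightarrow0.$$

For fixed $k$, mollify $m_k$ and $a$, extending $a$ by $\lambda I$. Call the resulting operator $\widetilde{\mathcal L}$ and its solution operator $\widetilde{\mathcal G}$. Since $1/k\le m_k\le k$, dominated convergence gives $\widetilde{\mathcal L}u\to\mathcal L_ku$ in $L^{n+1}(\Omega)$ as the mollification parameter tends to zero.

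Put $\varphi=\max\{-\widetilde{\mathcal L}u,0\}$ in case (i) and $\varphi=-\widetilde{\mathcal L}u$ in case (ii). Then
$$|\varphi|\le f_k+e_k+|\widetilde{\mathcal L}u-\mathcal L_ku|.$$
Let $v=\widetilde{\mathcal G}\varphi$. Apply (F2) or Lemma 11 to the first term, and (F2) to the other two. If the mollification parameter tends to zero fast enough with $k$, we get
$$\|v\|_\infty\le C\mathcal N(f)+o(1)\qquad(k\to\infty).$$

The function $u+v+\|v\|_\infty$ lies between $u$ and $u+2\|v\|_\infty$. It is a supersolution for $\widetilde{\mathcal L}$ in case (i), and a solution in case (ii). The values of $T(B)$ for the approximating weights tend to $1$. So Proposition 9 applies with $\theta$ halved again.

By homogeneity, letting $k\to\infty$ proves (ii). For (i), apply (A) on time slices and use Jensen's inequality. This gives
$$(|E|/|\Omega|)^\kappa\le A\,\mu(E)/\mu(\Omega)\qquad(E\subset\Omega),$$
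and likewise for the approximating weights, with uniform constants. Hence (4.1) holds for Lebesgue measure with a smaller exponent. Integrating in $L$ and letting $k\to\infty$ proves (i). ∎

## 7. Proof of Theorem 2

For sufficiency, apply Theorem 1 to $m^\delta$ in the ball $2B$, with $\theta=1/4$ and $\tau=r^2(m^\delta)_{2B}$. For a doubling weight on $\mathbb R$, apply Proposition 9 instead.

For necessity, we prove doubling, (K) and, under (H$_q$), a reverse Hölder inequality for $m^\delta$. The constants depend only on $n,\lambda,\Lambda,N,q$, so these properties pass to $m$ by $L^1_{\rm loc}$ convergence and Fatou's lemma. We now write $m$ for $m^\delta$, and $\tau(B)$ for the time in (H).

*Step 1: a lower bound for $\tau$.* Let $a=a(x)$ be smooth and $\tau=\tau(B)$. Solve $a:D^2\phi=m\phi/\tau$ in $2B$ with $\phi=1$ on $\partial(2B)$. Then $\phi>0$, and $e^{t/\tau}\phi$ solves $\mathcal Lu=0$. So (H) gives $\sup_B\phi\le eN\inf_B\phi$.

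Green's representation in $B$ gives $\tau^{-1}\int_BG_{a,B}\,m\phi\le\sup_B\phi$. Hence
$$\int_BG_{a,B}(x,y)\,m(y)\,dy\le eN\tau(B). \tag{7.1}$$
Taking $a=\lambda I$ and $x$ the center of $B$, we obtain
$$r^{2-n}\,m(0.9B)\le C\tau(B). \tag{7.2}$$

*Step 2: an upper bound for $\tau$.* We claim that, for every unit vector $\xi$,
$$\tau(B_r(x))\le Cr^{2-n}\,m\big(B_{0.6r}(x+1.5r\xi)\big). \tag{7.3}$$
By scaling, assume that the ball is $B_1$ and that $\tau=1$.

Let $0<s<1$. Let $\chi$ be smooth and nondecreasing, with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge s$. Solve $mu_t=\lambda\Delta u$ in $B_2\times\mathbb R$ with lateral data $\chi(t)$ and with $u=0$ for $t\le0$. Then $0\le u\le1$, and $u_t$ is a smooth nonnegative solution.

Apply (H) to time translates of $u_t$. For $x\in B_1$ this gives
$$u_t(x,t)\le N\int_{t+3/2}^{t+5/2}u_t(x,t')\,dt'\le N.$$
Thus $u\le2Ns$ on $B_1\times(0,2s)$.

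There is $0\le\zeta\in C_c^\infty(B_{0.6}(1.5\xi))$ with $\Delta\zeta\ge0$ outside $B_1$ and
$$c_2:=\int_{\mathbb R^n\setminus B_2}\Delta\zeta>0.$$
To construct it, take the Green function of $-\Delta$ in $B_{0.58}(1.5\xi)$ with pole $0.96\xi$, and extend it by zero. Its Laplacian is harmonic measure minus the Dirac mass at the pole. Mollify it at scale $0.01$.

For $s<t<2s$, we have $u=1$ on $\partial B_2$, and the outer normal derivative of $u$ is nonnegative there. Green's formula and $\int_{\mathbb R^n}\Delta\zeta=0$ give
$$\frac1\lambda\frac d{dt}\int_{B_2}mu\zeta=\int_{B_2}\zeta\Delta u\ge\int_{B_2}(u-1)\Delta\zeta\ge c_2-CNs .$$
Fix $s$ so that the right side is at least $c_2/2$. Integrating over $(s,2s)$ gives $\int m\zeta\ge\lambda c_2s/2$. This proves (7.3).

*Step 3: doubling and (K).* By (7.2) and (7.3),
$$m(B_\rho(x))\le C\,m\big(B_{2\rho/3}(x+\tfrac53\rho\xi)\big)$$
for all $x$, $\rho$ and unit $\xi$. Apply this three times, in the directions $\xi,-\xi,-\xi$. The last ball is $B_{8\rho/27}(x-\frac5{27}\rho\xi)$, which lies in $B_{\rho/2}(x)$. So $m$ is doubling.

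Now (7.2) and (7.3) show that $\tau(B)$ is comparable to $T(B)$, and (7.1) becomes (K). This proves (b) and (c).

*Step 4: (H$_q$) implies (A).* We may increase $q$, so assume $q>1$. Normalize $B$, so that $\tau\le C$ by Step 3.

Let $0\le f\in C_c^\infty(B_{1/2})$. Solve $-\lambda\Delta v=mf$ in $B_2$ with $v=0$ on $\partial B_2$. The time-independent function $u=\max v-v$ is nonnegative and satisfies $\mathcal Lu=-f$ for $a=\lambda I$. By the maximum principle, $\inf_{B_1}u=0$. So (H$_q$) gives $\sup_{B_1}u\le C\|f\|_q$.

Take $\zeta_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Then
$$\int mf=\lambda\int u\,\Delta\zeta_0\le C\|f\|_q.$$
By duality and doubling, $m\in RH_{q/(q-1)}$. By (F4), (A) holds. ∎

## 8. Proofs of the corollaries

**Corollary 3(a).** Let $K_0=[\omega]_{A_{1+1/n}}=\sup_B\omega_B(m^n)_B^{1/n}$. Since $\omega_Bm_B\ge1$,
$$m_B\le(m^n)_B^{1/n}\le K_0/\omega_B\le K_0m_B .$$
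The Cauchy–Schwarz inequality gives $|E|^2\le m(E)\,\omega(B)$ for $E\subset B$. So (A) holds with $A=K_0$ and $\kappa=2$. By (F1),
$$\int G_{a,B}\,m\le Cr\|m\|_{L^n(B)}\le CK_0T(B),$$
which is (K).

Finally, $T(2B)\le4\tau\le K_0T(2B)$. Apply Theorem 1(ii) in $2B$, with $s_i=i\tau$, $\theta=1/(4K_0)$ and $f=0$. ∎

**Corollary 3(b).** The weight $m=|x'|^{-\beta}$ is in $A_\infty$ for $\beta<l$. By Theorem 2 it remains to decide when (K) holds.

For $0<b<2$, put $\rho_\epsilon=(\epsilon^2+|x'|^2)^{1/2}$. In the $x'$ variables, the Hessian of $\rho_\epsilon^{2-b}$ has eigenvalues
$$(2-b)\rho_\epsilon^{-b}\ \ (l-1\text{ times}),\qquad(2-b)\rho_\epsilon^{-b}\big(1-b|x'|^2/\rho_\epsilon^2\big)\ \ (\text{radial}). \tag{8.1}$$

*Suppose $\beta<\beta_l$.* If the distance from $B$ to $\{x'=0\}$ exceeds the radius of $B$, then $m\le Cm_B$ on $B$, and (K) is immediate for this ball. Otherwise, scale to radius $1$. Then $|x'|\le3$ on $B$, and $m_B$ is comparable to $1$.

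If $\beta\le0$, then $m\le C$ on $B$, and we are done. If $\beta>0$, then (8.1) gives $\mathcal M^-(D^2\rho_\epsilon^{2-\beta})\ge c\rho_\epsilon^{-\beta}$. Hence $\int G_{a,B}\,\rho_\epsilon^{-\beta}\le C$ for $\epsilon\le1$. Letting $\epsilon\to0$ gives (K).

*Suppose $\beta_l\le\beta<l$.* If $\beta_l=2$, the integral (2.3) diverges at $y=0$, so (K) fails. Otherwise let $b=\beta_l<2$, so that $(l-1)\lambda=(b-1)\Lambda$. Write $x=(x',x'')$ and put
$$\xi=(x'/|x'|,0),\qquad a=\lambda I+(\Lambda-\lambda)\,\xi\otimes\xi,\qquad V_j=\rho_{2^{-j}}^{2-b}.$$
By (8.1), on $B_1\setminus\{x'=0\}$,
$$\sum_{j\ge1}a:D^2V_j=(2-b)b\Lambda\sum_{j\ge1}4^{-j}\rho_{2^{-j}}^{-b-2}\le C|x'|^{-b}\le Cm.$$
Define the smooth functions
$$v_J=\sum_{j=1}^J\Big(\frac{|x'|^2}2+\frac{1-|x''|^2}{2n}-V_j\Big).$$
Applying $a:D^2$ to the quadratic part gives a nonnegative number. So $\mathcal M^+(D^2v_J)\ge-Cm$ a.e., with $C$ independent of $J$. Since $V_j\ge|x'|^2$ on $\overline{B_1}$, we also have $v_J\le0$ on $\partial B_1$.

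Let $w$ solve (F3) with the bounded right side $f=\max\{-\mathcal M^+(D^2v_J),0\}\le Cm$. By (F1), $v_J\le-w$. If (K) held, (2.2) would give $v_J\le C$ for all $J$. But $v_J(0)\ge J/(2n)-C$. So (K) fails. ∎

For these weights, all the $m^\delta$ are rescalings of the single smooth positive weight $m^1$. So for $\beta_l\le\beta<l$, classical solutions with that one weight already violate the scale-invariant Harnack inequality, whatever times $\tau(B)$ are chosen.

**Corollary 3(c).** As in (a), $\omega\in A_{1+1/p}$ implies $m\in RH_p$. Let $m\in RH_p$ with $p\ge p_*$. By (F4), (A) holds and $m\in RH_s$ for some $s>p_*$. Hölder's inequality and scaling give (K).

Now let $p<s<p_*$. By the definition of $p_*$, there are $a_j$, $x_j$ and $f_j\ge0$ with
$$\|f_j\|_{L^s(B_1)}=1,\qquad\int G_{a_j,B_1}(x_j,y)f_j(y)\,dy\ge4^j.$$
Put $f=\sum_j2^{-j}f_j$, extended by zero, and $m=(M(f^s))^{1/s}$. Since $m\ge f$, (K) fails, and so (H) fails by Theorem 2(b). By (F4), $m^p\in A_1$. This gives $\omega_B(m^p)_B^{1/p}\le C$, that is, $\omega\in A_{1+1/p}$.

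Finally, $|x|^{-\beta_n}\in RH_p$ for $1<p<n/\beta_n$, and this weight violates (K) by (b). Hence $n/\beta_n\le p_*\le n$. Since $\beta_n\to1$ as $\Lambda/\lambda\to\infty$, we get $p_*\to n$. ∎

**Corollary 4.** By Lemma 5, there is $c\in(0,\frac12)$ with $T(B_{\rho'}(x))\le\frac14T(B_\rho(x))$ whenever $\rho'\le c\rho$. We may assume $u$ is bounded. Apply Theorem 1(ii) in $Z_\rho$ to $\sup_{Z_\rho}u-u$ and to $u-\inf_{Z_\rho}u$, with $\theta=\frac14$ and equally spaced $s_i$. Adding the two inequalities gives
$$\operatorname{osc}_{Z_{\rho'}}u\le(1-1/C)\operatorname{osc}_{Z_\rho}u .$$
Iteration gives the oscillation estimate. By Lemma 5, $T(B_\rho)\to\infty$ as $\rho\to\infty$. Taking $t=0$ and letting first $r\to\infty$ and then $\rho\to\infty$ gives the Liouville theorem. ∎
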